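\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}} \nc{\sog}{\mathfrak{so}}
\nc{\sca}{\mathcal{S}} \nc{\RR}{\mathbb{R}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\ip}{\langle\cdot,\cdot\rangle}
\nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}}
\nc{\ad}{\operatorname{ad}} \nc{\Ad}{\operatorname{Ad}} \nc{\tr}{\operatorname{tr}}
\nc{\sym}{\operatorname{sym}} \nc{\id}{\operatorname{id}} \nc{\diver}{\operatorname{div}}
\nc{\ricci}{\operatorname{Rc}} \nc{\Ricci}{\operatorname{Ric}} \nc{\scalar}{\operatorname{Sc}}
\nc{\lic}{\operatorname{L}} \nc{\Mm}{\operatorname{M}}
\nc{\al}{\alpha} \nc{\be}{\beta} \nc{\ga}{\gamma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
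\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Lichnerowicz Laplacian on homogeneous spaces]{A short proof of Lauret's formula for the Lichnerowicz Laplacian on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a compact homogeneous space $M=G/K$ with a $G$-invariant metric $g$. We give a short proof of the formulas of Lauret and Lauret--Will for the Lichnerowicz Laplacian on $G$-invariant tensors, including its matrix in terms of structural constants when $g$ is naturally reductive. The proof rests on one integration by parts and one identity among three real numbers, and the curvature of $g$ is never computed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let $M=G/K$ be a homogeneous space of a compact Lie group $G$, and let $g$ be a $G$-invariant metric on $M$. If $g$ is Einstein, $\ricci(g)=\rho g$, then the Hessian of the total scalar curvature on traceless and divergence-free symmetric $2$-tensors ({\it TT-tensors}) is $\unm(2\rho\id-\Delta_L)$, where $\Delta_L$ is the Lichnerowicz Laplacian (see \cite[4.60, 4.64]{Bss}). To decide whether $g$ is stable among $G$-invariant metrics, one therefore needs to know $\Delta_L$ on $G$-invariant TT-tensors. Our purpose is to obtain the formulas used for this by J. Lauret in \cite{L} directly from the definition of $\Delta_L$.

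Fix a reductive decomposition $\ggo=\kg\oplus\pg$. Write $\ip$ for the inner product that $g$ defines on $\pg\equiv T_oM$, and $\mu_\pg(X,Y)=(\ad_\pg X)Y=[X,Y]_\pg$ for the $\pg$-component of the bracket of $X,Y\in\pg$. The $G$-invariant symmetric $2$-tensors are those of the form $T=g(A\cdot,\cdot)$, where $A$ lies in the space $\sym(\pg)^K$ of symmetric maps of $\pg$ commuting with $\Ad(K)$. The central object of \cite{L} is the self-adjoint operator $\lic_\pg$ of $\sym(\pg)$ with quadratic form
\begin{equation}\label{Lp}
\la\lic_\pg A,A\ra=\unm|\theta(A)\mu_\pg|^2+2\tr\Mm_{\mu_\pg}A^2.
\end{equation}
Here $\la A,B\ra=\tr AB$, and $\theta$ and the moment map $\Mm_{\mu_\pg}\in\sym(\pg)$ are defined by
$$
\theta(A)\mu_\pg:=A\mu_\pg(\cdot,\cdot)-\mu_\pg(A\cdot,\cdot)-\mu_\pg(\cdot,A\cdot),
\qquad
\tr\Mm_{\mu_\pg}A:=\unc\la\theta(A)\mu_\pg,\mu_\pg\ra,
$$
where $|\lambda|^2=\sum_{\al,\be}|\lambda(X_\al,X_\be)|^2$ for an orthonormal basis $\{X_\al\}$ of $\pg$. The following statements hold whether or not $g$ is Einstein.

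\begin{enumerate}[(i)]
\item $\Delta_LT=g(\lic_\pg A\cdot,\cdot)$ for every $G$-invariant and divergence-free $T=g(A\cdot,\cdot)$.

\item If $g$ is {\it naturally reductive} with respect to $G$ and $\pg$ (i.e., every $\ad_\pg X$ is skew-symmetric), then
\begin{equation}\label{Lpnr}
\lic_\pg A=-\unm\sum_\al[\ad_\pg X_\al,[\ad_\pg X_\al,A]].
\end{equation}

\item If moreover $\pg=\pg_1\oplus\dots\oplus\pg_r$ is multiplicity-free, with $d_k=\dim\pg_k$ and structural constants $[ijk]$ (see \S\ref{str-sec}), then the matrix of $\lic_\pg$ in the basis of $\sym(\pg)^K$ given by the normalized projections onto the $\pg_k$'s is
\begin{equation}\label{Lpsc}
[\lic_\pg]_{kk}=\tfrac{1}{d_k}\sum_{j\ne k}\sum_i[ijk],
\qquad
[\lic_\pg]_{jk}=-\tfrac{1}{\sqrt{d_jd_k}}\sum_i[ijk],\quad j\ne k.
\end{equation}
\end{enumerate}

Part (iii) is the main theorem of \cite{L} (see \cite[Theorem 5.3]{L}), and it gives the instability results of \cite[\S6, \S7]{L}. It depends on (i) and (ii), which are due to Lauret and Will \cite{LW1}, so we prove all three. The earlier proofs that we know of go as follows.

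\begin{enumerate}[{\small $\bullet$}]
\item In \cite{LW1,L}, one starts from the formula for the Ricci tensor of a homogeneous metric \cite[7.38]{Bss}, writes it in terms of the moment map, replaces variations of the metric by variations of the Lie bracket, and differentiates \cite[Lemma 6.1]{LW1}. Comparison with the general first variation formula for the Ricci tensor gives (i). A second computation gives (ii) \cite[Lemma 7.18]{LW1}, and a third one, with block matrices, gives (iii).

\item In \cite[Theorem 3.1]{LW2}, part (i) is taken as known and (iii) is extended to all invariant metrics by splitting $\mu_\pg$ into blocks.

\item For normal metrics, the expression \eqref{Lpnr} for $\Delta_L$ also follows from Schwahn's formula \cite[Lemma 3.1]{S}, which covers non-invariant symmetric tensors of any rank as well. It relies on a computation by Schwahn, Semmelmann and Weingart \cite[Lemma 3.1]{SSW} comparing the curvature terms of the Levi-Civita and canonical connections.
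\end{enumerate}

Each of these routes passes through a formula for the curvature of $G/K$. Our proof of (i)--(iii) uses no such formula, and it varies neither the metric nor the bracket. We choose $\{X_\al\}$ so that $AX_\al=a_\al X_\al$. After the preliminaries in \S\ref{pre-sec}, we show in \S\ref{Lp-sec} that the quadratic forms on the two sides of (i) are both equal to
$$
\sum_{\al,\be,\ga}(a_\al-a_\ga)(a_\be-a_\ga)\la[X_\al,X_\be]_\pg,X_\ga\ra^2.
$$
For $\lic_\pg$ this is the expansion of a square, and for $\Delta_L$ it follows from one integration by parts. In the naturally reductive case, treated in \S\ref{nr-sec}, symmetrizing in $\be,\ga$ turns the coefficient into $\unm(a_\be-a_\ga)^2$, and both (ii) and (iii) can be read off.

The formulas are thus not new, and the tools are classical. The description of the connection in \S\ref{inv-sec} goes back to Nomizu \cite{N} and Kostant \cite{K}. The integration by parts is the Bochner-type argument of Berger and Ebin \cite{BE}, which amounts to Walczak's integral formula \cite{W} when $A$ is a projection. Invariant Codazzi tensors were studied through their eigenspaces in \cite{D,MT}, and diagonalizing $\theta(A)$ is standard in geometric invariant theory. Our contribution is the way they combine, namely the completion of the square in \eqref{square}.

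\section{Preliminaries}\label{pre-sec}

From now on, $G$ is only assumed to be unimodular (e.g., compact), and $G$ and $K$ may be disconnected. We keep the notation of \S\ref{intro} and denote by $\sca^2(M)^G$ the space of $G$-invariant symmetric $2$-tensors. An invariant tensor is identified with its value at the origin $o$. Greek indices refer to an orthonormal basis $\{X_\al\}$ of $\pg$, and a sum with no subscript runs over all of them.

\subsection{Derivatives of invariant tensors}\label{inv-sec}
The following well-known facts on the Levi-Civita connection $\nabla$ are all that we need from homogeneous geometry.

\begin{lemma}\label{nomizu}
There is a linear map $\Lambda:\pg\to\sog(\pg)$ such that, for all $X,Y\in\pg$ and $A\in\sym(\pg)^K$,
$$
\Lambda(X)Y-\Lambda(Y)X=[X,Y]_\pg,\qquad \nabla_XA=[\Lambda(X),A].
$$
Moreover, every $G$-invariant vector field $V$ on $M$ is divergence-free.
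\end{lemma}

\begin{proof}
Let $X^*$ be the Killing field with flow $\exp tX$ and set $\Lambda(X)Y:=(\nabla_YX^*)_o$, so that $\Lambda(X)$ is skew-symmetric. As $\nabla$ is torsion-free,
$$
\Lambda(X)Y-\Lambda(Y)X=-[X^*,Y^*]_o=[X,Y]_\pg.
$$
By invariance, $[X^*,V]=0$ and $[X^*,AZ]=A[X^*,Z]$ for any vector field $Z$. Writing these brackets in terms of $\nabla$ at $o$, we get $\nabla_XV=\Lambda(X)V$ and $\nabla_XA=[\Lambda(X),A]$. Finally, the constant function $\diver V$ equals
$$
\sum\la\Lambda(X_\al)V,X_\al\ra=\tr\Lambda(V)-\tr\ad_\pg V=-\tr\ad V=0,
$$
since $\ad V$ maps $\kg$ into $\pg$ and $G$ is unimodular.
\end{proof}

\subsection{Lichnerowicz Laplacian}\label{lich-sec}
For a symmetric $2$-tensor $T$,
$$
(\Delta_LT)_{\be\ga}=\sum_\al\Big(-\nabla_\al\nabla_\al T_{\be\ga}
+(\nabla_\al\nabla_\be-\nabla_\be\nabla_\al)T_{\al\ga}
+(\nabla_\al\nabla_\ga-\nabla_\ga\nabla_\al)T_{\al\be}\Big).
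$$
This is the usual definition $\Delta_LT=\nabla^*\nabla T+\ricci\circ T+T\circ\ricci-2\mathring{R}T$ (see \cite[1.143]{Bss}), with the curvature written as a commutator of covariant derivatives. The divergence and its adjoint are $(\delta T)_\ga=-\sum_\al\nabla_\al T_{\al\ga}$ and $(\delta^*\omega)_{\be\ga}=\unm(\nabla_\be\omega_\ga+\nabla_\ga\omega_\be)$. The two terms above which do not begin with $\nabla_\al$ therefore add up to $2\delta^*\delta T$, and so the operator $D:=\Delta_L-2\delta^*\delta$ is a divergence:
\begin{equation}\label{D}
(DT)_{\be\ga}=\sum_\al\nabla_\al U_{\al\be\ga},
\qquad
U_{\al\be\ga}:=\nabla_\be T_{\al\ga}+\nabla_\ga T_{\al\be}-\nabla_\al T_{\be\ga}.
\end{equation}
Since $D$ commutes with isometries, it preserves $\sca^2(M)^G$.

\section{The operator $\lic_\pg$}\label{Lp-sec}

\subsection{A formula for $\lic_\pg$ in terms of eigenvalues}
Given $A\in\sym(\pg)$, choose the orthonormal basis so that $AX_\al=a_\al X_\al$, and set
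$$
c_{\al\be\ga}:=\la[X_\al,X_\be]_\pg,X_\ga\ra,
\qquad
w_{\al\be\ga}:=(a_\al-a_\ga)(a_\be-a_\ga).
$$
These weights satisfy
\begin{equation}\label{w}
w_{\al\be\ga}=w_{\be\al\ga},\qquad w_{\al\be\ga}+w_{\al\ga\be}=(a_\be-a_\ga)^2.
\end{equation}

\begin{lemma}\label{eigen}
$\la\lic_\pg A,A\ra=\sum w_{\al\be\ga}c_{\al\be\ga}^2$.
\end{lemma}

\begin{proof}
The components of $\theta(A)\mu_\pg$ are $(a_\ga-a_\al-a_\be)c_{\al\be\ga}$, and similarly for $A^2$. Hence, by \eqref{Lp},
$$
\la\lic_\pg A,A\ra=\unm\sum\big((a_\ga-a_\al-a_\be)^2+a_\ga^2-a_\al^2-a_\be^2\big)c_{\al\be\ga}^2,
$$
and the expression in the outer parentheses is $2w_{\al\be\ga}$.
\end{proof}

For $z\in K$, the map $\Ad(z)|_\pg$ preserves $\ip$ and $\mu_\pg$. Conjugation by it is thus an isometry of $\sym(\pg)$ preserving the quadratic form of $\lic_\pg$, and so it commutes with $\lic_\pg$. In particular, $\lic_\pg$ preserves $\sym(\pg)^K$.

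\subsection{$\lic_\pg$ as the Lichnerowicz Laplacian}

\begin{theorem}\label{LL}
For any $G$-invariant metric $g$ and any $T=g(A\cdot,\cdot)\in\sca^2(M)^G$,
$$
\Delta_LT-2\delta^*\delta T=g(\lic_\pg A\cdot,\cdot).
$$
In particular, $\Delta_LT=g(\lic_\pg A\cdot,\cdot)$ if $\delta T=0$.
\end{theorem}

\begin{proof}
For $S\in\sca^2(M)^G$, the vector field with components $\sum_{\be,\ga}U_{\al\be\ga}S_{\be\ga}$ is $G$-invariant, hence divergence-free by Lemma \ref{nomizu}. By \eqref{D} and the symmetry of $S$, this says that
\begin{equation}\label{parts}
\la DT,S\ra=-\sum U_{\al\be\ga}\nabla_\al S_{\be\ga}
=\sum\nabla_\al T_{\be\ga}\nabla_\al S_{\be\ga}-2\sum\nabla_\be T_{\al\ga}\nabla_\al S_{\be\ga}.
\end{equation}
The right-hand side is symmetric in $S$ and $T$. Thus $D$ and $\lic_\pg$ are both self-adjoint operators of $\sca^2(M)^G\equiv\sym(\pg)^K$, and it suffices to compare their quadratic forms.

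Put $\Gamma_{\al\be\ga}:=\la\Lambda(X_\al)X_\be,X_\ga\ra$. In the eigenbasis of $A$, Lemma \ref{nomizu} reads
\begin{equation}\label{Gamma}
\Gamma_{\al\be\ga}=-\Gamma_{\al\ga\be},\qquad
\Gamma_{\al\be\ga}-\Gamma_{\be\al\ga}=c_{\al\be\ga},\qquad
\nabla_\al T_{\be\ga}=(a_\be-a_\ga)\Gamma_{\al\be\ga}.
\end{equation}
Taking $S=T$ in \eqref{parts}, we obtain
\begin{equation}\label{square}
\begin{aligned}
\la DT,T\ra
&=\sum(a_\be-a_\ga)^2\Gamma_{\al\be\ga}^2-2\sum w_{\al\be\ga}\Gamma_{\al\be\ga}\Gamma_{\be\al\ga}\\
&=2\sum w_{\al\be\ga}\Gamma_{\al\be\ga}^2-2\sum w_{\al\be\ga}\Gamma_{\al\be\ga}\Gamma_{\be\al\ga}\\
&=\sum w_{\al\be\ga}(\Gamma_{\al\be\ga}-\Gamma_{\be\al\ga})^2
=\sum w_{\al\be\ga}c_{\al\be\ga}^2.
\end{aligned}
\end{equation}
The second line uses \eqref{w} and the symmetry of $\Gamma_{\al\be\ga}^2$ in $\be,\ga$, and the third uses the symmetry of $w_{\al\be\ga}$ in $\al,\be$. The last sum is $\la\lic_\pg A,A\ra$ by Lemma \ref{eigen}.
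\end{proof}

\subsection{Second variation of $\scalar$}
The variational formulas of \cite[\S4]{L} now follow as well; they are not needed in \S\ref{nr-sec}. Here we quote the first variation of the Ricci tensor on an arbitrary Riemannian manifold \cite[Theorem 1.174(d)]{Bss}:
$$
2\,d\ricci|_gT=\Delta_LT-2\delta^*\delta T-\nabla d\tr_gT.
$$

\begin{corollary}
If $T=g(A\cdot,\cdot)\in\sca^2(M)^G$, then $2\,d\ricci|_gT=g(\lic_\pg A\cdot,\cdot)$. If also $\ricci(g)=\rho g$, then the scalar curvature of $g_t:=g(e^{tA}\cdot,\cdot)$ satisfies
$$
\tfrac{d^2}{dt^2}\big|_0\scalar(g_t)=\unm\la(2\rho\id-\lic_\pg)A,A\ra.
$$
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{LL}, since $\tr_gT$ is constant. By \eqref{parts} with $S=g$, the tensor $d\ricci|_gT$ is traceless. Applying this at each $g_t$ gives $\frac{d}{dt}\scalar(g_t)=-\tr(\Ricci(g_t)A)$, where $\Ricci$ is the Ricci operator. It remains to note that $\frac{d}{dt}\big|_0\Ricci(g_t)=\unm\lic_\pg A-\rho A$.
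\end{proof}

\section{Naturally reductive case}\label{nr-sec}

Suppose now that $g$ is naturally reductive with respect to $G$ and $\pg$, that is, $c_{\al\be\ga}$ is skew-symmetric in all three indices. This covers the metrics $g_Q$ of \cite[\S5.2]{L}, given by $\ip=Q|_\pg$ for a possibly indefinite $\ad\ggo$-invariant symmetric form $Q$ on $\ggo$ with $Q(\kg,\pg)=0$ and $Q|_\pg>0$, since then $c_{\al\be\ga}=Q([X_\al,X_\be],X_\ga)$.

As $c_{\al\be\ga}^2$ is symmetric in $\be,\ga$, Lemma \ref{eigen} and \eqref{w} give
\begin{equation}\label{energy}
\la\lic_\pg A,A\ra=\unm\sum(a_\be-a_\ga)^2c_{\al\be\ga}^2,\qquad\forall A\in\sym(\pg).
\end{equation}

\begin{proposition}\label{nr}
Formula \eqref{Lpnr} holds, and $\Delta_LT=g(\lic_\pg A\cdot,\cdot)$ for every $T=g(A\cdot,\cdot)\in\sca^2(M)^G$.
\end{proposition}

\begin{proof}
The entries of $[\ad_\pg X_\al,A]$ are $(a_\be-a_\ga)c_{\al\be\ga}$, so \eqref{energy} equals $\unm\sum_\al|[\ad_\pg X_\al,A]|^2$, a sum which is independent of the orthonormal basis. Each map $B\mapsto[\ad_\pg X_\al,B]$ is skew-adjoint on $\sym(\pg)$, so this is the quadratic form of the self-adjoint operator on the right of \eqref{Lpnr}.

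By \eqref{Gamma}, $\Gamma_{\al\al\ga}=\Gamma_{\ga\al\al}-\Gamma_{\al\ga\al}=c_{\ga\al\al}=0$, and so $\nabla_\al T_{\al\ga}=0$ for all $\al,\ga$. Hence $\delta T=0$ and Theorem \ref{LL} applies.
\end{proof}

\begin{remark}
There is a geometric reason why \eqref{energy} is a sum of squares. The tensor $\Gamma-\unm c$ is symmetric in its first two indices and skew-symmetric in the last two, so it vanishes. Thus $\nabla_\al T_{\be\ga}=\unm(a_\be-a_\ga)c_{\al\be\ga}$ has zero cyclic sum, i.e., $T$ is a Killing tensor. Then $U=-2\nabla T$ in \eqref{D}, and so $\Delta_LT=2\nabla^*\nabla T$, as for any divergence-free Killing tensor (cf.\ \cite[Remark 6.4]{HMS}). The right-hand side of \eqref{energy} is just $2|\nabla T|^2$.
\end{remark}

\subsection{The matrix of $\lic_\pg$ in terms of structural constants}\label{str-sec}
Let $\pg=\pg_1\oplus\dots\oplus\pg_r$ be an orthogonal decomposition into $\Ad(K)$-irreducible subspaces, with dimensions $d_k$ and orthogonal projections $I_k$. For an orthonormal basis adapted to it, the structural constant $[ijk]$ is the sum of the $c_{\al\be\ga}^2$ with $X_\al\in\pg_i$, $X_\be\in\pg_j$ and $X_\ga\in\pg_k$. It is symmetric in $i,j,k$.

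\begin{theorem}\label{main}
Let $g$ be naturally reductive with respect to $G$ and $\pg$, and suppose that the $\pg_k$'s are pairwise inequivalent. Then the maps $I_k/\sqrt{d_k}$ form an orthonormal basis of $\sym(\pg)^K\equiv\sca^2(M)^G$, in which both $\lic_\pg$ and $\Delta_L$ have the matrix \eqref{Lpsc}.
\end{theorem}

\begin{proof}
The eigenspaces of any $A\in\sym(\pg)^K$ are $\Ad(K)$-invariant, so each one is a sum of some of the $\pg_k$'s. Hence $A=\sum_ky_kI_k$ with $y_k\in\RR$, which gives the first claim. An adapted basis diagonalizes $A$, and \eqref{energy} becomes
$$
\sum_{j,k}y_jy_k\la\lic_\pg I_j,I_k\ra=\sum_{j<k}(y_j-y_k)^2\sum_i[ijk].
$$
Comparing coefficients, we find $\la\lic_\pg I_k,I_k\ra=\sum_{j\ne k}\sum_i[ijk]$ and $\la\lic_\pg I_j,I_k\ra=-\sum_i[ijk]$ for $j\ne k$. Dividing by $d_k$ and $\sqrt{d_jd_k}$, respectively, gives \eqref{Lpsc}. By Proposition \ref{nr}, this is also the matrix of $\Delta_L$.
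\end{proof}

\begin{remark}
Natural reductivity entered the computation of $[\lic_\pg]$ only through the symmetry of $c_{\al\be\ga}^2$. Let $Q$ be a bi-invariant inner product with $Q(\kg,\pg)=0$ and structural constants $[ijk]_Q$, and let $g=\sum_kx_kQ|_{\pg_k}$. Lemma \ref{eigen} then gives, for $A=\sum_ky_kI_k$,
$$
\la\lic_\pg A,A\ra=\sum_{i,j,k}\frac{x_k}{x_ix_j}[ijk]_Q\,(y_i-y_k)(y_j-y_k),
$$
and comparing coefficients recovers \cite[Theorem 3.1]{LW2}.
\end{remark}

\begin{thebibliography}{HMS}

\bibitem[BE]{BE} M. Berger, D. Ebin, Some decompositions of the space of symmetric tensors on a Riemannian manifold, {\it J. Differential Geom.} {\bf 3} (1969), 379--392.

\bibitem[B]{Bss} A. Besse, {\it Einstein manifolds}, Ergeb. Math. Grenzgeb. (3) {\bf 10}, Springer, 1987.

\bibitem[D]{D} J. E. D'Atri, Codazzi tensors and harmonic curvature for left invariant metrics, {\it Geom. Dedicata} {\bf 19} (1985), 229--236.

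\bibitem[HMS]{HMS} K. Heil, A. Moroianu, U. Semmelmann, Killing and conformal Killing tensors, arXiv:1512.03734.

\bibitem[K]{K} B. Kostant, Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold, {\it Trans. Amer. Math. Soc.} {\bf 80} (1955), 528--542.

\bibitem[L]{L} J. Lauret, On the stability of homogeneous Einstein manifolds, arXiv:2105.06336.

\bibitem[LW1]{LW1} J. Lauret, C. Will, Prescribing Ricci curvature on homogeneous spaces, arXiv:2010.03643.

\bibitem[LW2]{LW2} J. Lauret, C. Will, On the stability of homogeneous Einstein manifolds II, arXiv:2107.00354.

\bibitem[MT]{MT} J. Marshall Reber, I. Terek, Codazzi tensor fields in reductive homogeneous spaces, arXiv:2306.07444.

\bibitem[N]{N} K. Nomizu, Invariant affine connections on homogeneous spaces, {\it Amer. J. Math.} {\bf 76} (1954), 33--65.

\bibitem[S]{S} P. Schwahn, The Lichnerowicz Laplacian on normal homogeneous spaces, arXiv:2304.10607.

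\bibitem[SSW]{SSW} P. Schwahn, U. Semmelmann, G. Weingart, Stability of the non-symmetric space $E_7/\mathrm{PSO}(8)$, arXiv:2203.10138.

\bibitem[W]{W} P. Walczak, An integral formula for a Riemannian manifold with two orthogonal complementary distributions, {\it Colloq. Math.} {\bf 58} (1990), 243--252.

\end{thebibliography}

\end{document}
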